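\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\D}{\varDelta}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\onu}{\overline\nu}
\newcommand{\hV}{\widehat V}
\newcommand{\hU}{\widehat U}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\B}{\mathrm B}
\newcommand{\I}{\mathcal I}

\begin{document}
\title{\bf Necessary and Sufficient Conditions for Local Limit Theorems\\ for the Stopped Maximum of a L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the maximum of a L\'evy process before its first passage below zero obeys a local limit theorem. For a process attracted to a strictly stable law with index $\alpha$ and positivity parameter $\rho\in(0,1)$, we give an explicit asymptotic formula, uniform in the starting point, and prove that it is equivalent to one integral condition on the positive jumps. The condition is automatic if $\alpha\rho>1/2$ and can fail whenever $\alpha\rho<1/2$. For a process with finite negative mean, we characterize the L\'evy measures for which the stopped maximum satisfies the local one-big-jump principle. Regular variation is not necessary, and local subexponentiality is not sufficient. In this second regime we also prove a joint local limit theorem for the maximum and the first-passage time.

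\medskip
\noindent{\it MSC 2020 subject classifications:} Primary 60G51, 60K05; secondary 60F10, 60G50.

\smallskip
\noindent{\it Keywords and phrases:} L\'evy process, stopped maximum, local limit theorem, strong renewal theorem, one-big-jump principle.
\end{abstract}

\section{Introduction and main results}

A L\'evy process that starts above zero and is stopped on becoming negative has two basic statistics: how long it lives and how high it climbs. Their tails are governed by the large-scale behaviour of the path, but their local probabilities are more sensitive. This is especially true of the height, because a single jump can place the maximum at a prescribed level. Only the pieces of path before and after that jump can smooth out irregularities of the L\'evy measure.

This paper measures that smoothing exactly. We obtain necessary and sufficient conditions for the local limit theorem for the stopped maximum in the two regimes in which local first-passage theory has mainly been developed: attraction to a stable law, and negative drift with heavy positive jumps.

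\subsection{Background and related results}

In the stable regime, the local behaviour of the first-passage time was found by Vatutin and Wachtel~\cite{VW} and Doney~\cite{D12} for random walks, and by Doney and Rivero~\cite{DR} for L\'evy processes. For windows of fixed width, these results need no smoothness of the jump distribution beyond the usual lattice conditions. For the maximum, the integral theory goes back to Rogozin~\cite{R72} and Doney~\cite{D85}. Uchiyama~\cite{U21} obtained further estimates of two-sided exit probabilities, of point-hitting probabilities and of ladder renewal sequences. We know of no general local limit theorem for the stopped maximum in this regime.

The nearest model for such a result is the strong renewal theorem with infinite mean. It always holds for tail index greater than $1/2$; see Garsia and Lamperti~\cite{GL} and Erickson~\cite{E}. For smaller indices, Caravenna and Doney~\cite{CD} found the necessary and sufficient condition. We use their theorem. The form of our criterion, and the idea of isolating one anomalous jump, are also modelled on their work.

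Under negative drift, the tail of the stopped maximum of a heavy-tailed random walk was found by Asmussen~\cite{A}. Foss and Zachary~\cite{FZ} showed that, among long-tailed laws, his formula holds exactly for the class $\mathcal S^*$. Denisov and Shneer~\cite{DS} gave sufficient conditions for the local version. For L\'evy processes, Wu and Xu~\cite{WXa,WXb} proved the local version when the L\'evy measure is locally regularly varying. They also showed that fixed windows for the maximum and for the passage time have negligible overlap, without finding its rate. Their paper~\cite{WXb} is the starting point of the present one.

\subsection{Main results}

Let $X$ be a real L\'evy process with L\'evy measure $\nu$ whose paths are not monotone. Write $\PP_x$ for its law from $x$, $\PP=\PP_0$, and $\oX$, $\uX$ for its running supremum and infimum. Let $\tau_r^+$ and $\tau_r^-$ be the first passage times into $(r,\infty)$ and $(-\infty,r)$, and put
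\[
\tau=\tau_0^-,\qquad \onu(h)=\nu((h,\infty)),\qquad \D_\delta=(0,\delta].
\]
Let $V$ and $\hV$ be the renewal functions of the ascending and descending ladder heights. Their normalization plays no role. Compound Poisson processes are allowed, so the results on $\oX_\tau$ include random walks. If $X$ lives on a lattice $d\mathbb Z$, with $d$ maximal, we call $\delta>0$ \emph{admissible} when it is a multiple of $d$. Otherwise every $\delta>0$ is admissible.

We begin with the stable regime.

\begin{condition}\label{Cond}
For some positive function $c$, $X_t/c_t$ converges in law to $Y_1$ as $t\to\infty$, where $Y$ is strictly stable with index $\alpha\in(0,2]$ and $\rho=\PP(Y_1>0)\in(0,1)$.
\end{condition}

Set $\gamma=\alpha\rho$ and $\hg=\alpha(1-\rho)$, which lie in $(0,1]$, and $\B=\Gamma(\gamma)\Gamma(\hg)/\Gamma(\alpha)$.

\begin{theorem}\label{ThmA}
Under Condition~\ref{Cond}, the following are equivalent.
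\begin{enumerate}
\item[\rm(i)] The L\'evy measure satisfies
\begin{equation}\label{crit}
\lim_{\zeta\to0}\limsup_{h\to\infty}\ \frac{h\hV(h)}{V(h)}\int_{[1,\zeta h]}\frac{V(u)^2}{u}\,\nu(h-du)=0 .
\end{equation}
\item[\rm(ii)] For some $x>0$ and some admissible $\delta$, as $h\to\infty$,
\[
\PP_x(\oX_\tau\in h+\D_\delta)\sim\frac{\hg\,\delta}{h}\,\PP_x(\oX_\tau>h).
\]
\item[\rm(iii)] For every admissible $\delta$, uniformly in $0<x<h$ as $h-x\to\infty$,
\begin{equation}\label{llt}
\PP_x(\oX_\tau\in h+\D_\delta)\sim\frac{\delta}{\B\,(h-x)}\cdot\frac{\hV(x)\,V(h-x)}{\hV(h)\,V(h)} .
\end{equation}
\end{enumerate}
\end{theorem}

The criterion places no local restriction on the negative jumps. It reveals a threshold that has no counterpart for the passage time.

\begin{corollary}\label{Cor}
Assume Condition~\ref{Cond}.
\begin{enumerate}
\item[\rm(1)] If $\alpha\rho>1/2$, then \eqref{llt} always holds.
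\item[\rm(2)] It also holds if, for some $\theta>1-2\alpha\rho$ and all large $h$, we have $\nu((h-u,h])\le C(u/h)^\theta\,\onu(h/2)$ for $1\le u\le h/2$.
\item[\rm(3)] For every $Y$ with $\alpha\rho<1/2$, there is a process $X$ attracted to $Y$ for which {\rm(ii)} fails for all $x$ and $\delta$.
\end{enumerate}
\end{corollary}

The threshold is $\alpha=1$ for symmetric processes and $\alpha=3/2$ for processes without negative jumps. Thus the theorem can fail for a centred, recurrent process.

We turn to negative drift. Put $m(h)=\nu(h+\D_1)$ and
\[
\Sigma_A(h)=(\nu\otimes\nu)\big\{(y,w)\in(A,h]^2:\ y+w>h\big\}.
\]
This is the mass of pairs of large jumps that exceed $h$ together but not separately. An asymptotic equivalence is understood to include that both sides are eventually positive.

\begin{theorem}\label{ThmB}
Suppose that $\EE[X_1]=-\beta\in(-\infty,0)$. Then
\begin{equation}\label{obj}
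\PP_x(\oX_\tau\in h+\D_\delta)\sim\EE_x[\tau]\,\nu(h+\D_\delta),\qquad h\to\infty,
\end{equation}
holds for all $x,\delta>0$ if and only if both of the following hold:
\begin{align}
&\nu(h+t+\D_\delta)\sim\delta\,m(h)\quad\text{for all }t\in\mathbb R,\ \delta>0,\tag{L}\label{L}\\
&\lim_{A\to\infty}\limsup_{h\to\infty}\Sigma_A(h)/m(h)=0.\tag{S}\label{S}
\end{align}
In that case \eqref{obj} is uniform in $\delta\in[\delta_0,\infty]$ for each $\delta_0>0$. Under \eqref{L}, the validity of \eqref{obj} for one pair $(x,\delta)$ already implies \eqref{S}.
\end{theorem}

This is a local analogue of the Foss--Zachary theorem. Its sufficiency half is close in spirit to~\cite{DS}, and the main point is the converse. Condition \eqref{S} is a relative of second-order subexponentiality~\cite{Lin}. For $h>2A$,
\[
\Sigma_A(h)=2\int_{(A,h/2]}\nu((h-y,h])\,\nu(dy)+\nu((h/2,h])^2 .
\]
If \eqref{L} holds and $m$ is regularly varying, the right side is at most $Cm(h)\{\int_A^\infty y\,\nu(dy)+h^2m(h)\}$, and the finite mean gives \eqref{S}. So Theorem~\ref{ThmB} contains Theorem~1.2 of~\cite{WXb}. It also covers the densities $e^{-y^\theta}$ for all $\theta\in(0,1)$, because $y^\theta+(h-y)^\theta-h^\theta\ge(2-2^\theta)y^\theta$ for $y\le h/2$.

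On the other hand, let $\nu$ have density $y^{-\theta(y)}$ on $(2,\infty)$. Here $\theta=3$ outside the intervals $[2^k,2^k(1+1/k)]$, $k\ge2$, and on each of them $\theta$ rises linearly to $9/2$ at the midpoint and returns linearly. The tail is regularly varying. The density is subexponential: it is asymptotically constant on $[h-h/\log^3h,h]$, and the middle part of its convolution square is $O(h^{-5}\log^6h)$. Yet at the midpoints $m(h)\sim h^{-9/2}$ while $\Sigma_A(h)\ge h^{-4}/C$, so \eqref{obj} fails.

The last theorem adds the passage time.

\begin{theorem}\label{ThmC}
Suppose that $\EE[X_1]=-\beta\in(-\infty,0)$ and that \eqref{L} and \eqref{S} hold. Suppose also that $(X_t+\beta t)/c_t$ converges in law to a stable law with index in $(1,2]$ and density $g$. Then for all $x,\delta,\delta'>0$, as $h\to\infty$,
\[
\sup_{t\ge0}\Big|c_{h/\beta}\,\PP_x\big(\tau\in t+\D_{\delta'}\,\big|\,\oX_\tau\in h+\D_\delta\big)-\beta\delta'\,g\Big(\frac{\beta t-h}{c_{h/\beta}}\Big)\Big|\to0 .
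\]
\end{theorem}

Taking $h=\beta t$, the conditional probability is asymptotic to $\beta\delta'g(0)/c_t$. Under the attraction hypothesis, this is the exact rate in Theorem~1.3 of~\cite{WXb}. We do not treat stable limits with $\rho\in\{0,1\}$, other than the case of a finite negative mean, nor the joint local law under Condition~\ref{Cond}.

\smallskip
\noindent\textit{\textbf{Organization of this paper.}} Section~\ref{S2} collects identities and known limit theorems. Sections~\ref{S3}, \ref{S4} and~\ref{S5} prove Theorems~\ref{ThmA}, \ref{ThmB} and~\ref{ThmC}, respectively.

\smallskip
\noindent\textit{\textbf{Notation.}} With $\delta$ understood, we write
\[
J=h+\D_\delta,\qquad q_x(h)=\PP_x(\oX_\tau\in J),\qquad p_x(h)=\PP_x(\oX_\tau>h).
\]
Constants $C$ may change from line to line and may depend on $X$ and $\delta$. We use the uniform convergence theorem, Potter's bounds and Karamata's theorems~\cite{BGT} without comment.

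\section{Preliminaries}\label{S2}

\subsection{Fluctuation theory}

We refer to \cite[Chapters IV and VI]{B} and \cite[Chapters 6 and 7]{K}. Fix a local time of $X$ at its supremum. For a compound Poisson process this is the time spent at the supremum. When the ladder times are discrete, each receives an independent exponential weight. Let $H$ be the ladder height subordinator, possibly killed, with Laplace exponent $\kappa$, drift $\mathtt a$, L\'evy measure $\Pi$ and potential measure $U$. Thus $V(y)=U([0,y])$. Hats refer to $-X$. The Markov property gives
\begin{equation}\label{sub}
U([y,y+t])\le V(t),\qquad\text{and hence}\qquad V(t')/t'\le2V(t)/t\quad\text{for }t'\ge t>0 .
\end{equation}

Let $G_x^r$ be the expected occupation measure under $\PP_x$ up to $\tau\wedge\tau_r^+$, and let $G_x=G_x^\infty$. By the compensation formula, $G_x^r(dz)\nu(dw)$ is the probability that $\tau_r^+<\tau$ and that the passage occurs by a jump of size $w$ from $z$, for $z+w>r$. There are positive constants $C_1,C_2,C_3$ such that
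\begin{align}
G_x(dz)&=C_1\int_{[0,x]}\hU(dj)\,U(dz-x+j),\label{green}\\
\Pi(dy)&=C_2\int_{[0,\infty)}\hU(dj)\,\nu(j+dy),\qquad y>0,\label{vigon}\\
-\log\EE[e^{i\theta X_1}]&=C_3\,\kappa(-i\theta)\,\widehat\kappa(i\theta).\label{wh}
\end{align}
These are the formula for the half-line Green measure \cite[Theorem VI.20]{B}, Vigon's formula~\cite{V}, and the Wiener--Hopf factorization. For compound Poisson processes they are the classical random walk identities, since weak and strict ladder renewal measures are proportional. The process $H$ passes $r$ no later than its first jump larger than $r$, so $V(r)\Pi((r,\infty))\le1$. With \eqref{vigon} this gives
\begin{equation}\label{tail}
\onu(2r)\,V(r)\,\hV(r)\le C .
\end{equation}

\subsection{Excursion theory}

Let $b(h)$ be the rate, per unit local time, of excursions from the supremum with depth greater than $h$. Under $\PP_x$, let $\sigma$ be the first local time $s$ at which the excursion is deeper than $x+H_{s-}$. Then $\oX_\tau=x+H_{\sigma-}$. Put $U_x(E)=\EE\int_0^\sigma\mathbf 1_{\{x+H_s\in E\}}ds$, the expected local time spent at levels in $E$ before $\tau$. The compensation formula gives
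\begin{equation}\label{max}
\PP_x(\oX_\tau\in dh)=b(h)\,U_x(dh),\qquad\text{so that}\qquad q_x(h)\le b(h)\,U(J-x).
\end{equation}

We shall also use the following \emph{restart property}. Let $S$ be a stopping time with $X_S<h$, and consider the local time that $X$ spends at levels in $J$ after $S$. It is at most the corresponding local time of the restarted process $X_{S+\cdot}$. It equals that local time on $\{\oX_S\le h\}$, and it vanishes on $\{\oX_S>h+\delta\}$. The reason is that the two reflected processes coincide from the moment $X$ returns to its supremum.

\begin{lemma}\label{sand}
For $0<x<h$,
\begin{gather*}
p_x(h)\,V(h-x)\,b(h)\le1-p_x(h)\le V(h-x)\,b(x),\\
(1-p_x(h))\,\hV(x)\,\widehat b(h)\le p_x(h)\le\hV(x)\,\widehat b(h-x).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\sigma'$ be the passage time of $H$ above $h-x$. Then $\EE[\sigma']=V(h-x)$ and $U_x([x,h])=\EE[\sigma\wedge\sigma']$. On $\{\sigma<\sigma'\}$ we have $\oX_\tau\le h$, and the conditional mean of $\sigma'-\sigma$ is at most $V(h-x)$. Hence
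\[
p_x(h)V(h-x)\le U_x([x,h])\le V(h-x).
\]
Integrating \eqref{max} over $[x,h]$ gives the first line. The second line is the first applied to $h-X$.
\end{proof}

\subsection{The stable regime}

Assume Condition~\ref{Cond}. Then $X$ oscillates, and $V$ and $\hV$ are regularly varying with indices $\gamma$ and $\hg$; see \cite{R71,DR}. For the limit process, Rogozin's formula~\cite{R72} states that
\[
\PP_s(\overline Y_\tau>1)=I(s):=\frac1\B\int_0^su^{\hg-1}(1-u)^{\gamma-1}du,\qquad0<s<1 .
\]
Suppose $h\to\infty$ and $x/h\to s\in(0,1)$. By the invariance principle and the regularity of both half-lines for $Y$, the law of $(\oX_\tau,X_\tau)/h$ under $\PP_x$ converges to that of $(\overline Y_\tau,Y_\tau)$ under $\PP_s$. In particular $p_x(h)\to I(s)$, and by monotonicity this extends to $s\in\{0,1\}$. The next estimates are known in essence \cite{D85,U21}.

\begin{lemma}\label{ab}
As $h\to\infty$, we have $b(h)\sim1/(\gamma\B V(h))$. Moreover $p_x(h)\sim\hV(x)/(\hg\B\hV(h))$ whenever $x/h\to0$.
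\end{lemma}

\begin{proof}
Apply the first line of Lemma~\ref{sand} to the pairs $(h,h+sh)$ and $(h-sh,h)$. Every limit point of $V(h)b(h)$ then lies between
\[
s^{-\gamma}\big(1-I(\tfrac1{1+s})\big)\qquad\text{and}\qquad s^{-\gamma}\big(1-I(1-s)\big)/I(1-s).
\]
Both tend to $1/(\gamma\B)$ as $s\to0$. By duality $\widehat b(h)\sim1/(\hg\B\hV(h))$, and the second line of Lemma~\ref{sand} finishes the proof.
\end{proof}

Set
\[
v(y)=\frac{V(y)}y,\qquad K(u)=\frac{V(u)^2}u,\qquad\psi(h)=\frac{V(h)}{h\hV(h)},\qquad\I_\mu(\zeta,h)=\int_{[1,\zeta h]}K(u)\,\mu(h-du).
\]
So \eqref{crit} says that $\lim_{\zeta\to0}\limsup_h\I_\nu(\zeta,h)/\psi(h)=0$. By \eqref{tail}, $K(h)\onu(\lambda h)\le C_\lambda\psi(h)$ for each $\lambda>0$ and large $h$.

The strong renewal theorem for $H$ is the statement
\begin{equation}\label{srt}
U(y+\D_\delta)\sim\gamma\delta\,v(y),\qquad y\to\infty .
\end{equation}
Let $F$ be the law of $H$ at an independent standard exponential time. Its Laplace transform is $1/(1+\kappa)$, so $U=\sum_{n\ge1}F^{*n}$. By \eqref{wh}, $F$ is arithmetic exactly when $X$ lives on a lattice, and then the spans agree. If $\gamma<1$, then $F((y,\infty))$ is asymptotic to a constant multiple of $1/V(y)$. If $\gamma=1$, the truncated mean of $F$ is slowly varying. We use two known results, each valid for all admissible $\delta$.
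\begin{itemize}
\item If $\gamma>1/2$, then \eqref{srt} holds. See \cite{GL,E} and \cite[Theorem 1.4]{CD} for $\gamma<1$, and \cite{U20} for $\gamma=1$.
\item If $\gamma\le1/2$, then \eqref{srt} holds provided $\lim_{\zeta\to0}\limsup_h\I_F(\zeta,h)/v(h)=0$; see \cite[Theorem 1.4]{CD}.
\end{itemize}

\section{Proof of Theorem~\ref{ThmA}}\label{S3}

Condition~\ref{Cond} is assumed in this section. We first show that each of (i) and (ii) implies \eqref{srt}. From \eqref{srt} we obtain \eqref{llt} for starting points of order $h$. For smaller starting points, the paths that climb gradually already produce the whole right side of \eqref{llt}. What remains is the contribution of one long jump, and we estimate it from both sides.

\begin{lemma}\label{L31}
If \eqref{crit} holds, then \eqref{srt} holds for every admissible $\delta$.
\end{lemma}

\begin{proof}
We may assume $\gamma\le1/2$. Let $\omega(\zeta)$ denote a quantity tending to $0$ with $\zeta$. By \eqref{vigon}, \eqref{crit} and \eqref{sub}, for small $\zeta$ and large $h$,
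\begin{equation}\label{IPi}
\I_\Pi(\zeta,h)\le C_2\int\hU(dj)\,\I_\nu(\zeta,h+j)\le\omega(\zeta)\sum_{n\ge0}\hV(2^nh)\psi(2^nh)\le\omega(\zeta)\,v(h).
\end{equation}
The last step uses that $\hV\psi=v$ has negative index.

It remains to pass from $\Pi$ to $F$. Differentiating $1/(1+\kappa)$ gives $yF(dy)=(F^{*2}*\Pi_1)(dy)$, where $\Pi_1(dw)=\mathtt a\,\delta_0(dw)+w\Pi(dw)$. Therefore, for $\zeta<1/4$,
\[
\frac h2\,\I_F(\zeta,h)\le\int F^{*2}(dy)\int_{[1,\zeta h]}K(u)\,\Pi_1(h-y-du).
\]
Put $t=h-y$. If $y\le h/2$, the inner integral is at most $t\,\I_\Pi(2\zeta,t)\le\omega(\zeta)V(h)$.

For $y>h/2$, we bound the inner integral by $\int_{[1,t]}K(u)\Pi_1(t-du)$. This is bounded for bounded $t$. For large $t$, split it at $u=\zeta_0t$, with $\zeta_0$ small and fixed. By \eqref{IPi} and $\Pi_1([0,t])\le Ct\kappa(1/t)\le Ct/V(t)$, it is at most
\[
t\,\I_\Pi(\zeta_0,t)+CK(t)\,t/V(t)\le CV(t)\le CV(h).
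\]
Since $F^{*2}((h/2,\infty))\le C/V(h)$, the range $y>h/2$ contributes $O(1)=o(V(h))$. Thus $\I_F(\zeta,h)\le(\omega(\zeta)+o(1))v(h)$, and the theorem of Caravenna and Doney applies.
\end{proof}

\begin{lemma}\label{L32}
If {\rm(ii)} holds for a pair $(x,\delta)$, then \eqref{srt} holds for this $\delta$.
\end{lemma}

\begin{proof}
By \eqref{max} and Lemma~\ref{ab}, $U_x(h+\D_\delta)\sim C_0\psi(h)$ for some $C_0>0$. Under $\PP$, let $S_0=0$ and $S_{k+1}=\inf\{t>S_k:X_t<X_{S_k}-x\}$. These times are finite and increase to infinity, and $X_{S_k}\le0$.

By the restart property, the local time spent in $y+\D_\delta$ during $[S_k,S_{k+1})$ has conditional mean at most $U_x(y+x-X_{S_k}+\D_\delta)$. There is equality if $\oX_{S_k}\le y$, and the mean is zero if $\oX_{S_k}>y+\delta$. Summing over $k$ gives
\[
(C_0+o(1))\Phi(y)\le U(y+\D_\delta)\le(C_0+o(1))\Phi(y+\delta),\qquad
\Phi(y):=\EE\sum_{k\ge0}\mathbf 1_{\{\oX_{S_k}\le y\}}\psi(y-X_{S_k}).
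\]
The indicators increase with $y$, and $\psi$ is regularly varying with index greater than $-2$. So for each $\lambda>1$, uniformly in $y+\delta\le y'\le\lambda y$,
\[
U(y'+\D_\delta)\ge(1+o(1))\,\lambda^{-2}\,U(y+\D_\delta).
\]
Now $\int_{y+\delta}^{\lambda y}U(y'+\D_\delta)\,dy'\sim\delta(\lambda^\gamma-1)V(y)$, which yields
\[
\limsup_{y\to\infty}\frac{U(y+\D_\delta)}{v(y)}\le\lambda^2\delta\,\frac{\lambda^\gamma-1}{\lambda-1}.
\]
Integrating over $[y/\lambda,y-\delta]$ instead bounds the lower limit from below by $\lambda^{-2}\delta(1-\lambda^{-\gamma})/(1-\lambda^{-1})$. Let $\lambda\downarrow1$.
\end{proof}

\begin{lemma}\label{L33}
If \eqref{srt} holds for $\delta$, then for each $\varepsilon>0$ the relation \eqref{llt} holds for this $\delta$, uniformly in $x\ge\varepsilon h$ as $h-x\to\infty$.
\end{lemma}

\begin{proof}
It suffices to consider sequences with $x/h\to s\in(0,1]$. By \eqref{max} and Lemma~\ref{ab}, $q_x(h)\sim U_x(J)/(\gamma\B V(h))$. The restart property at $\tau$ gives
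\[
\EE_x\big[U(J-X_\tau);\oX_\tau\le h\big]\le U(J-x)-U_x(J)\le\EE_x\big[U(J-X_\tau);\oX_\tau\le h+\delta\big].
\]
By \eqref{srt} and \eqref{sub}, $U(J-X_\tau)/v(h)$ is bounded.

If $s=1$, the right side is $o(v(h))=o(v(h-x))$. So $U_x(J)\sim\gamma\delta v(h-x)$, which gives \eqref{llt}.

If $s<1$, then \eqref{srt} and the invariance principle give
\[
h\,q_x(h)\to\frac\delta\B\Big\{(1-s)^{\gamma-1}-\EE_s\big[(1-Y_\tau)^{\gamma-1};\overline Y_\tau\le1\big]\Big\}.
\]
This limit depends on $X$ only through $Y$. The process $Y$ itself satisfies \eqref{srt}, so we may evaluate the limit by taking $X=Y$. In that case $q_x(h)=I(x/h)-I(x/(h+\delta))$. The limit is therefore $\delta\B^{-1}s^{\hg}(1-s)^{\gamma-1}$, in agreement with \eqref{llt}.
\end{proof}

Now let $x=x(h)=o(h)$. The right side of \eqref{llt} is then asymptotic to
\[
N:=\frac{\delta\,\hV(x)}{\B\,h\hV(h)}\sim\frac{\hg\delta}h\,p_x(h).
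\]
For $0<2\varepsilon<\eta<1/2$, put $T=\tau^+_{\varepsilon h}$ and
\begin{equation}\label{R}
R:=\EE_x\big[q_{X_T}(h);T<\tau,\ X_T>\eta h\big]=\int G_x^{\varepsilon h}(dz)\int_{w>\eta h-z}\nu(dw)\,q_{z+w}(h).
\end{equation}

\begin{lemma}\label{L34}
If \eqref{srt} holds for $\delta$, then
\[
\lim_{\eta\to0}\limsup_{\varepsilon\to0}\limsup_{h\to\infty}\Big|\frac{q_x(h)-R}N-1\Big|=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L33}, uniformly in $y\in[\varepsilon h,\eta h]$,
\[
q_y(h)\sim\frac\delta h\,\phi(y/h)\,p_y(h),\qquad\phi(s):=\frac{s^{\hg}(1-s)^{\gamma-1}}{\B I(s)},
\]
and $\phi(s)\to\hg$ as $s\to0$. By the strong Markov property, $q_x(h)-R=\EE_x[q_{X_T}(h);T<\tau,X_T\le\eta h]$. It remains to compare $\EE_x[p_{X_T}(h);T<\tau,X_T\le\eta h]$ with $p_x(h)$. By \eqref{green} and \eqref{tail}, their difference is at most
\[
\PP_x(T<\tau,\ X_T>\eta h)\le G_x([0,\varepsilon h])\,\onu(\eta h/2)\le C_\eta\,\frac{\hV(x)V(\varepsilon h)}{\hV(h)V(h)} .
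\]
By Lemma~\ref{ab}, this is at most $C_\eta\varepsilon^\gamma p_x(h)$ for large $h$.
\end{proof}

\begin{lemma}\label{L35}
Suppose that \eqref{srt} holds for $\delta$.
\begin{enumerate}
\item[\rm(1)] If \eqref{crit} holds, then $\lim_{\varepsilon\to0}\limsup_hR/N=0$ for each $\eta$.
\item[\rm(2)] Let $x$ be fixed. There are $u_0$ and $C$, independent of $\eta$ and $\varepsilon$, and there is $\varepsilon'=\varepsilon'(\varepsilon)>0$, such that for all large $h$,
\[
\frac1{\psi(h)}\int_{[u_0,\varepsilon'h]}K(u)\,\nu(h-du)\le C\,\frac RN .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Insert \eqref{green} and the bound in \eqref{max} into \eqref{R}. Since $b(h)\hV(x)\psi(h)\le CN$, we get
\[
\frac RN\le\frac C{\psi(h)}\sup_{h'\in[h-x,h]}\int_{w>\eta h/2}\nu(dw)\,\Xi(h'-w),\qquad\Xi(u):=\int_{[0,\varepsilon h]}U(dz)\,U(u-z+\D_\delta).
\]
The function $\Xi$ vanishes for $u<-\delta$. For $u\ge-\delta$, by \eqref{srt} and \eqref{sub},
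\[
\Xi(u)\le(U*U)(u+\D_\delta)\le2V\big(\tfrac{u+\delta}2\big)\sup_{y\ge(u-\delta)/2}U(y+\D_\delta)\le CK(u+\delta+1).
\]
If $\zeta>2\varepsilon$ and $u\ge\zeta h$, then also $\Xi(u)\le CV(\varepsilon h)v(\zeta h)$. Hence, for large $h$,
\[
\int_{w>\eta h/2}\nu(dw)\,\Xi(h'-w)\le C\,\I_\nu(2\zeta,h'+\delta+1)+CV(\varepsilon h)\,v(\zeta h)\,\onu(\eta h/2).
\]
By \eqref{tail}, the last term is at most $C_{\zeta,\eta}\varepsilon^\gamma\psi(h)$. Let $h\to\infty$, then $\varepsilon\to0$, and then $\zeta\to0$.

(2) We first bound $G_x^{\varepsilon h}$ from below. By \eqref{green} and \eqref{sub}, for $t\ge2x$,
\[
G_x([0,t])\ge\tfrac12C_1\hV(x)V(t),\qquad\sup_{y\ge0}G_y([0,t])\le C_1V(t)\hV(t).
\]
The strong Markov property at $T$ and Lemma~\ref{ab} give
\[
G_x([0,t])-G_x^{\varepsilon h}([0,t])\le p_x(\varepsilon h)\,C_1V(t)\hV(t)\le C\hV(x)V(t)\,\frac{\hV(t)}{\hV(\varepsilon h)} .
\]
Since $\hg>0$, we can choose $\varepsilon'\in(0,\varepsilon)$ so that, for large $h$,
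\[
G_x^{\varepsilon h}([0,t])\ge\tfrac14C_1\hV(x)V(t),\qquad2x\le t\le\varepsilon'h .
\]
By Lemma~\ref{L33} and \eqref{sub}, there is $u_0\ge4x\vee1$ such that
\[
q_{h-u+z}(h)\ge\frac{v(u)}{CV(h)}\qquad\text{for }u_0\le u\le h/4,\ \ 0\le z\le u/2 .
\]
In \eqref{R}, keep only $w=h-u$ with $u\in[u_0,\varepsilon'h]$, and $z\le u/2$. This gives
\[
R\ge\frac{\hV(x)}{CV(h)}\int_{[u_0,\varepsilon'h]}V(u)v(u)\,\nu(h-du).
\]
As $Vv=K$ and $N=\delta\hV(x)\psi(h)/(\B V(h))$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{ThmA}}]
Assume (i). Lemma~\ref{L31} gives \eqref{srt}. Along sequences with $x/h\to s>0$, the relation \eqref{llt} follows from Lemma~\ref{L33}. Along sequences with $x/h\to0$, it follows from Lemmas~\ref{L34} and~\ref{L35}(1). This proves (iii). Lemma~\ref{ab} shows that (iii) implies (ii).

Assume (ii), that is, $q_x(h)\sim N$. Lemma~\ref{L32} gives \eqref{srt} for this $\delta$. By Lemma~\ref{L34}, a suitable choice of $\eta$ and $\varepsilon$ makes $\limsup_hR/N$ as small as we wish. Since $K(u)\le CK(u+u_0)$ for $u\ge1$, we have for large $h$
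\[
\I_\nu(\varepsilon'/2,h-u_0)\le C\int_{[u_0,\varepsilon'h]}K(u)\,\nu(h-du).
\]
Lemma~\ref{L35}(2) and the monotonicity of $\I_\nu$ in $\zeta$ now give \eqref{crit}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor}}]
In (2), the function $K(u)u^\theta$ has positive index. A dyadic decomposition gives, for small $\zeta$ and large $h$,
\[
\I_\nu(\zeta,h)\le C\,\onu(h/2)\,h^{-\theta}\sum_{1\le2^j\le\zeta h}K(2^j)2^{j\theta}\le C\zeta^{2\gamma-1+\theta}\psi(h).
\]
This proves (2), and (1) is the case $\theta=0$.

For (3), note that $\alpha<3/2$. Add to $Y$ an independent compound Poisson process with L\'evy measure $\sum_{k\ge1}k^{-2}2^{-k\alpha}\delta_{2^k}$, centred if $\alpha\ge1$. This summand has a finite moment of order $\alpha$, so it is $o(t^{1/\alpha})$ by the Marcinkiewicz--Zygmund law. The sum is therefore attracted to $Y$. At $h=2^k+1$ we have $\I_\nu(\zeta,h)\ge h^{-\alpha+o(1)}$, whereas $\psi(h)=h^{2\gamma-1-\alpha+o(1)}$. So \eqref{crit} fails.
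\end{proof}

\section{Proof of Theorem~\ref{ThmB}}\label{S4}

Here $\EE[X_1]=-\beta\in(-\infty,0)$. We use the following standard facts. We have $\EE_x[\tau]\sim x/\beta$ as $x\to\infty$, and $A\onu(A)\to0$. The overshoots below all negative levels form a tight family. By transience, the measures $G_y$ give uniformly bounded mass to intervals of a given length. Under $\PP$, the supremum $M=\oX_\infty$ has law $b(\infty)U$ with $b(\infty)>0$. Hence $\PP(M\le1)>0$, and by \eqref{max},
\begin{equation}\label{qM}
q_y(h)\le C\,\PP(y+M\in J),\qquad h\ge1 .
\end{equation}

We first derive \eqref{L} by moving the barrier. We then show that the paths which jump to the vicinity of $h$ before climbing high account for the whole of \eqref{obj}, and we compare the remaining paths with $\Sigma_A(h)$.

\begin{lemma}\label{L41}
If \eqref{obj} holds for all $x,\delta>0$, then \eqref{L} holds.
\end{lemma}

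\begin{proof}
Start at $x+t$ and apply the strong Markov property at $\tau_t^-$. For $x,t\ge0$ this gives
\begin{equation}\label{shift}
\PP(M\le h)\,q_x(h)\le q_{x+t}(h+t)\le q_x(h)+\sup_{0\le y\le t}q_y(h+t).
\end{equation}
Write $m_\delta(h)=\nu(h+\D_\delta)$ and let $0<t\le\delta$. By the first inequality in \eqref{shift}, for $y\le t$ and large $h$,
\[
q_y(h+t)\le2\,\PP_\delta(\oX_\tau\in h+t+\D_{2\delta})\le C\,m_{2\delta}(h+t).
\]
Insert this and \eqref{obj} into \eqref{shift}, and take $x$ large. For each $\eta>0$ and all large $h$, we obtain
\begin{equation}\label{shift2}
(1-\eta)m_\delta(h)\le m_\delta(h+t)\le(1+\eta)m_\delta(h)+\eta\big[m_\delta(h+t)+m_\delta(h+t+\delta)\big].
\end{equation}
Take $t=\delta$ and $\eta=1/10$. If $m_\delta(h+\delta)>2m_\delta(h)$ for some large $h$, then \eqref{shift2} forces $m_\delta(h+2\delta)>2m_\delta(h+\delta)$, and so on. This is impossible because $m_\delta$ is bounded at infinity. So the bracket in \eqref{shift2} is eventually at most $3m_\delta(h+t)$.

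It follows that $m_\delta(h+t)\sim m_\delta(h)$ for $0<t\le\delta$, and then for all $t$. By additivity, $m_\delta\sim\delta m$ for rational $\delta$. By monotonicity, this holds for all $\delta$.
\end{proof}

Assume \eqref{L} for the rest of the section. Then $\nu(h+\cdot)/m(h)$ converges vaguely to Lebesgue measure. Fix $x$. For a large integer $A>x$, put $T=\tau^+_{h-A}$ and
\[
r_A(h)=\PP_x(\oX_\tau\in J,\ \oX_{T-}>A).
\]

\begin{lemma}\label{L42}
The limit $\lim_h(q_x(h)-r_A(h))/m(h)$ exists, and it increases to $\delta\,\EE_x[\tau]$ as $A\to\infty$.
\end{lemma}

\begin{proof}
For $h>2A$, the compensation formula gives
\[
q_x(h)-r_A(h)=\int G_x^A(dz)\int_{z+w>h-A}\nu(dw)\,q_{z+w}(h).
\]
Since $\PP(\oX_{\tau^-_{-r}}<M)\to0$ as $r\to\infty$, we have $q_{h+y}(h)\to\PP(y+M\in\D_\delta)$ uniformly in $y\in(-A,\delta]$. The limit function has bounded variation. By vague convergence, the limit in the lemma equals
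\[
\EE_x[\tau\wedge\tau_A^+]\int_{-A}^\delta\PP(y+M\in\D_\delta)\,dy .\qedhere
\]
\end{proof}

\begin{lemma}\label{L43}
If \eqref{S} holds, then $\lim_{A\to\infty}\limsup_hr_A(h)/m(h)=0$ for every $\delta$.
\end{lemma}

\begin{proof}
We use an induction of the kind familiar from Kesten's bound for subexponential laws. For integers $k\ge A$, put
\[
w_k=\PP_x(\tau_k^+<\tau,\ X_{\tau_k^+}\le k+1),\qquad W_A(h)=\max_{A\le k<h-A}\frac{w_k}{m(k)} .
\]
Split the event defining $r_A(h)$ according to the integer $k\in[A,h-A)$ with $\oX_{T-}\in(k,k+1]$. Then $\tau_k^+<T$ and $X_{\tau_k^+}\in[k,k+1]$, and we apply the strong Markov property at $\tau_k^+$.

By \eqref{qM}, the terms with $k>h-2A$ contribute at most
\[
C\sum_{h-2A<k<h-A}w_k\,\PP(h-k-1\le M\le h-k+\delta)\le C\,W_A(h)\,m(h)\,\PP(M\ge A-1)
\]
for large $h$, with $C$ independent of $A$.

If $k\le h-2A$, the passage at $T$ is a jump from $[0,k+1]$. Its size $w$ lies in $(h'-k,h+\delta]$, where $h'=h-A-1$. For each $w$ and $y$, \eqref{qM} gives
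\[
\int G_y(dz)\,q_{z+w}(h)\le C\,\EE[G_y(J-w-M)]\le C .
\]
So these terms contribute at most
\[
C\,W_A(h)\sum_{A\le k\le h-2A}m(k)\,\nu((h'-k,h+\delta])\le C\,W_A(h)\big\{\Sigma_{A-2}(h')+\onu(A)\,\nu((h',h+\delta])\big\}.
\]
For the last step, note that $y\in(k,k+1]$ and $w>h'-k$ imply $y+w>h'$, $y\le h'$ and $w>A-2$.

By \eqref{L}, \eqref{S} and $A\onu(A)\to0$, there are numbers $\varepsilon_A\to0$ such that
\begin{equation}\label{ind}
r_A(h)\le(\varepsilon_A+o(1))\,W_A(h)\,m(h),\qquad h\to\infty .
\end{equation}
On the other hand, $w_k\PP(M\le1)\le\PP_x(\oX_\tau\in k-1+\D_3)$. Apply Lemma~\ref{L42} and \eqref{ind} with $\delta=3$, $h=k-1$ and one large $A$. For all large $k$ this gives
\[
w_k/m(k)\le C+\tfrac12W_A(k-1).
\]
By induction, $\sup_{k\ge A}w_k/m(k)<\infty$. So $W_A(h)$ is bounded uniformly in $h$ and in large $A$, and \eqref{ind} proves the lemma.
\end{proof}

\begin{lemma}\label{L44}
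If $\delta$ is large enough and $\lim_{A\to\infty}\limsup_hr_A(h)/m(h)=0$, then \eqref{S} holds.
\end{lemma}

\begin{proof}
Choose $a>x$ so large that each of the following has $\PP$-probability at least $3/4$: the event $M\le a$; the event $\sup_{t\le1}|X_t|\le a$; and, for each negative level, the event that the overshoot below it is at most $a$. Let $\delta\ge5a$ and $A\ge a$. We bound $r_A(h-3a)$ from below using two jumps $y$ and $w$ with
\begin{equation}\label{pairs}
A<y\le h-A-5a,\qquad w\le h-3a,\qquad y+w>h .
\end{equation}
Let the first jump occur at $\tau_a^+<\tau$. This has weight $\EE_x[\tau\wedge\tau_a^+]\,\nu(dy)$ and leads to a point $y'\in[y,y+a]$.

Put $t=h-w\in[3a,y)$. With probability at least $1/2$, the process started at $y'$ passes below $t$ into $[t-a,t]$ without exceeding $y'+a$. With probability at least $3/4$, it then stays in $[t-2a,t+a]$ for one unit of time. Hence
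\[
G_{y'}^{\,h-3a-A}([t-2a,t+a])\ge1/4 .
\]
A jump of size $w$ from this interval lands in $[h-2a,h+a]$. With probability at least $3/4$, the final maximum then lies in $[h-2a,h+2a]\subset h-3a+\D_\delta$.

Thus the $\nu\otimes\nu$ mass of the pairs in \eqref{pairs} is at most $Cr_A(h-3a)$, with $C$ independent of $A$. Accounting for the other pairs in $\Sigma_A(h)$, we obtain
\[
\Sigma_A(h)\le Cr_A(h-3a)+2\onu(A)\,\nu((h-A-5a,h]).
\]
Divide by $m(h)$, let $h\to\infty$, and then let $A\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{ThmB}}]
Sufficiency follows from Lemmas~\ref{L42} and~\ref{L43}. Both $q_x(h)/m(h)$ and $\nu(h+\D_\delta)/m(h)$ are monotone in $\delta$ with continuous limits, so \eqref{obj} is uniform in $\delta\in[\delta_0,2\delta_0]$. Every longer window is a disjoint union of such windows, which gives uniformity on $[\delta_0,\infty]$.

Conversely, Lemma~\ref{L41} gives \eqref{L}. Suppose that \eqref{L} holds and that \eqref{obj} holds for one pair $(x,\delta)$. By addition, \eqref{obj} holds for all multiples of $\delta$. Lemma~\ref{L42} then gives the hypothesis of Lemma~\ref{L44}, and \eqref{S} follows.
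\end{proof}

\section{Proof of Theorem~\ref{ThmC}}\label{S5}

The idea is that after the big jump the process descends freely from height $h+O(1)$. We may take $c$ nondecreasing with $c_0\ge1$. It is regularly varying, $c_t=o(t)$, and $\EE|X_t+\beta t|\le Cc_t$; see \cite[Lemma 5.2.2]{IL}. By \eqref{L}, $\nu$ is not carried by a lattice, so $X_1$ is non-lattice. Stone's theorem~\cite{St} then gives, for each $\ell>0$ and uniformly in $y$,
\begin{equation}\label{stone}
c_t\,\PP(X_t+\beta t\in y+\D_\ell)=\ell\,g(y/c_t)+o(1),\qquad t\to\infty .
\end{equation}
In particular, $X_t$ lies in any given interval of length $\ell$ with probability at most $C(\ell+1)/c_t$. The next lemma is of a known type; compare Lalley~\cite{La}. We prove the version we need.

\begin{lemma}\label{L51}
With $c=c_{r/\beta}$, as $r\to\infty$,
\[
\sup_{t\in\mathbb R}\Big|c\,\PP(\tau^-_{-r}\in t+\D_{\delta'})-\beta\delta'g\Big(\frac{\beta t-r}c\Big)\Big|\to0 .
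\]
\end{lemma}

\begin{proof}
Negative $t$ reduce to $t=0$, so let $t\ge0$. Put $D=X_t-\inf_{[t,t+\delta']}X$, which is integrable and independent of the path up to $t$. The event $E=\{\tau^-_{-r}\in t+\D_{\delta'}\}$ satisfies
\[
\{\uX_t>-r,\ X_t+r<D\}\subset E\subset\{\uX_t\ge-r,\ X_t+r\le D\}.
\]

Suppose first that $\beta t\le r/4$, so that the term involving $g$ is $o(1)$. We have $\PP(D>r/2)=o(1/r)$. If $X_t$ lies in a given unit interval below $-r/2$, then the centred increment over one half of $[0,t]$ is at most $-r/8$, and the other increment must lie in a unit interval. This has probability at most $C(c_{t/2}/r)/c_{t/2}$. Hence $\PP(E)=O(1/r)=o(1/c)$.

Now let $\beta t>r/4$. Fix $s$ and put $D'=X_t-\inf_{[t-s,t]}X$, which has the law of $\oX_s$. Then $E\subset\{D'\le X_t+r\le D\}$. Condition on the increments after $t-s$ and apply \eqref{stone}. Uniformly in $t$,
\begin{equation}\label{DD}
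c\,\PP(D'\le X_t+r\le D)=\EE[(D-D')^+]\,g\Big(\frac{\beta t-r}c\Big)+o(1),
\end{equation}
and the same holds with strict inequalities. Here $c_t$ may be replaced by $c$ because either $\beta t/r\to1$ along a subsequence, or the arguments of $g$ tend to infinity in modulus. Moreover $\EE[(D-D')^+]=\EE[\uX_s-\uX_{s+\delta'}]$ decreases in $s$. Its limit is $\beta\delta'$, since $\EE[\uX_s]/s\to-\beta$. This proves the upper bound.

The lower bound is needed only for $\beta t\le3r/2$. If $D'<X_t+r<D$ but $E$ fails, then $\uX_{t-s}\le-r$. We distinguish two cases.
\begin{itemize}
\item If $\uX_{t/2}\le-r$, we use the concentration bound for $X_t-X_{t/2}$. The contribution is at most $C\,\PP(\uX_{t/2}\le-r)/c=o(1/c)$.
\item Otherwise $\inf_{[t/2,t-s]}X\le X_t$, an event determined by the increments after $t/2$. By time reversal and the concentration bound for $X_{t/2}$, the contribution is at most $C\,\PP(\sup_{u\ge s}X_u\ge0)/c$.
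\end{itemize}
Combine these bounds with \eqref{DD} and let $s\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{ThmC}}]
Write $c=c_{h/\beta}$ and $g_*=\beta\delta'g((\beta t-h)/c)$. All estimates below are uniform in $t$. By Lemma~\ref{L51}, for large $h$,
\begin{equation}\label{conc}
\sup_{y\ge h/2}\ \sup_{t'\in\mathbb R}\ \PP_y(\tau\in t'+\D_{\delta'})\le C/c .
\end{equation}
Let $A$ and $T$ be as in Section~\ref{S4}.

We first discard the paths with $\oX_{T-}>A$. By \eqref{conc} and the strong Markov property at $\tau_h^+$,
\begin{align*}
c\,\PP_x(\oX_{T-}>A,\ \oX_\tau\in J,\ \tau\in t+\D_{\delta'})
&\le C\,\PP_x(\oX_{T-}>A,\ \tau_h^+<\tau,\ X_{\tau_h^+}\le h+\delta)\\
&\le C\,\PP_x(\oX_{T-}>A,\ \oX_\tau\in h+\D_{\delta+1}).
\end{align*}
The second step uses $\PP(M\le1)>0$. By Lemma~\ref{L43}, the right side divided by $m(h)$ vanishes as $h\to\infty$ and then $A\to\infty$.

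The paths with $\oX_{T-}\le A$ contribute
\begin{equation}\label{main}
\int_0^\infty du\int\PP_x(X_u\in dz,\ u<\tau\wedge\tau_A^+)\int_{z+w>h-A}\nu(dw)\,\PP_{z+w}(\oX_\tau\in J,\ \tau\in t-u+\D_{\delta'}).
\end{equation}
We claim that, for fixed $u$ and uniformly in $y\in(h-A,h+\delta]$,
\begin{equation}\label{claim}
c\,\PP_y(\oX_\tau\in J,\ \tau\in t-u+\D_{\delta'})=\PP(y+M\in J)\,g_*+o(1).
\end{equation}
Fix $s$, and let $S$ be the first time after $s$ at which $X$ exceeds $y$. We have $\oX_\tau=\oX_s$ unless $\uX_s<h/2$ or $S<\tau$. The first exception has probability $o(1/h)=o(1/c)$, since $\uX_s$ is integrable. By \eqref{conc} at time $S$, the second changes the left side of \eqref{claim} by at most $C\,\PP(\sup_{s'\ge s}X_{s'}>0)$. By the Markov property at $s$, Lemma~\ref{L51} and \eqref{conc},
\[
c\,\PP_y(\oX_s\in J,\ \uX_s\ge h/2,\ \tau\in t-u+\D_{\delta'})=\PP(y+\oX_s\in J)\,g_*+o(1).
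\]
Letting $s\to\infty$ proves \eqref{claim}.

The left side of \eqref{claim} is bounded by \eqref{conc}. Also $\nu((h-2A,h+\delta])=O(m(h))$ and $\EE_x[\tau]<\infty$. By dominated convergence and the proof of Lemma~\ref{L42}, $c$ times \eqref{main} therefore equals
\[
(q_x(h)-r_A(h))\,g_*+o(m(h)).
\]
Divide by $q_x(h)\sim\delta\,\EE_x[\tau]\,m(h)$, let $h\to\infty$, and then let $A\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Asmussen. Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities. \emph{Ann. Appl. Probab.} 8 (1998), 354--374.
\bibitem{B} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CD} F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24 (2019), no.~72.
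\bibitem{DS} D. Denisov and V. Shneer. Local asymptotics of the cycle maximum of a heavy-tailed random walk. \emph{Adv. Appl. Probab.} 39 (2007), 221--244.
\bibitem{D85} R. A. Doney. Conditional limit theorems for asymptotically stable random walks. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 351--360.
\bibitem{D12} R. A. Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} 152 (2012), 559--588.
\bibitem{DR} R. A. Doney and V. Rivero. Asymptotic behaviour of first passage time distributions for L\'evy processes. \emph{Probab. Theory Related Fields} 157 (2013), 1--45; erratum, 164 (2016).
\bibitem{E} K. B. Erickson. Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.
\bibitem{FZ} S. Foss and S. Zachary. The maximum on a random time interval of a random walk with long-tailed increments and negative drift. \emph{Ann. Appl. Probab.} 13 (2003), 37--53.
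\bibitem{GL} A. Garsia and J. Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962), 221--234.
\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem{K} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.
\bibitem{La} S. P. Lalley. Limit theorems for first-passage times in linear and non-linear renewal theory. \emph{Adv. Appl. Probab.} 16 (1984), 766--803.
\bibitem{Lin} J. Lin. Second order subexponential distributions with finite mean and their applications to subordinated distributions. \emph{J. Theoret. Probab.} 25 (2012), 834--853.
\bibitem{R71} B. A. Rogozin. The distribution of the first ladder moment and height and fluctuation of a random walk. \emph{Theory Probab. Appl.} 16 (1971), 575--595.
\bibitem{R72} B. A. Rogozin. The distribution of the first hit for stable and asymptotically stable walks on an interval. \emph{Theory Probab. Appl.} 17 (1972), 332--338.
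\bibitem{St} C. Stone. On local and ratio limit theorems. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2 (1967), 217--224.
\bibitem{U20} K. Uchiyama. A renewal theorem for relatively stable variables. \emph{Bull. Lond. Math. Soc.} 52 (2020), 1174--1190.
\bibitem{U21} K. Uchiyama. The two-sided exit problem for a random walk on $\mathbb Z$ and having infinite variance II. arXiv:2102.04102.
\bibitem{VW} V. A. Vatutin and V. Wachtel. Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 143 (2009), 177--217.
\bibitem{V} V. Vigon. Votre L\'evy rampe-t-il? \emph{J. London Math. Soc.} 65 (2002), 243--256.
\bibitem{WXa} H. Wu and W. Xu. Large excursions of reflected L\'evy processes: local asymptotics. arXiv:2610.35750.
\bibitem{WXb} H. Wu and W. Xu. Local limit theorems for heavy-tailed L\'evy processes with negative drift. arXiv:2611.03385.
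\end{thebibliography}

\end{document}
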